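\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\ome}{\omega_{\varepsilon}}
\newcommand{\vpe}{\varphi_{\varepsilon}}
\newcommand{\pse}{\psi_{\varepsilon}}
\newcommand{\ddc}{dd^c}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem*{thma}{Theorem A}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Conic singularities from a gradient estimate]
{Conic singularities along normal crossing divisors:\\
a proof by a gradient estimate}
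\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact K\"ahler manifold and $D=\sum(1-\beta_k)Y_k$ a divisor
with simple normal crossing support, where $0<\beta_k<1$. Guenancia and
P\u{a}un proved that every bounded solution of the Monge-Amp\`ere equation
attached to $(X,D)$ defines a metric with conic singularities along $D$. We
give a short proof of their theorem, for all angles and all signs of the
curvature. It rests on a gradient estimate for a local equation of $Y_k$, in
which the singular terms cancel. It uses neither the curvature of a conic
reference metric nor the case of a smooth divisor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a connected compact K\"ahler manifold of dimension $n$, let
$Y_1,\dots,Y_N$ be smooth hypersurfaces with normal crossings, and let
$D=\sum(1-\beta_k)Y_k$ with real numbers $\beta_k\in(0,1)$. One calls $(X,D)$
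a \emph{log smooth klt pair}. We write $X_0=X\setminus\Supp(D)$.

Around a given point, number the components so that those passing through it
are $Y_1,\dots,Y_d$, and take coordinates in which $Y_k=(z_k=0)$ for
$k\le d$. A smooth K\"ahler metric on $X_0$ has \emph{conic singularities}
along $D$ if, near every point, it lies between two positive multiples of
\[
\om_{\rm cone}=\sum_{k\le d}\frac{i\,dz_k\wedge d\bar z_k}{|z_k|^{2(1-\beta_k)}}
+\sum_{k>d}i\,dz_k\wedge d\bar z_k .
\]

Fix a K\"ahler metric $\om$ on $X$, a smooth volume form $dV$, sections $s_k$
of $\mathcal O(Y_k)$ defining $Y_k$, and smooth hermitian metrics on these
line bundles. We put $\ddc=i\partial\bar\partial$. The search for
K\"ahler-Einstein metrics with conic singularities leads to the equation
\begin{equation}\tag{MA}\label{MA}
(\om+\ddc\vp)^n=\frac{e^{\mu\vp}\,dV}{\prod_k|s_k|^{2(1-\beta_k)}},
\end{equation}
where $\vp$ is a bounded $\om$-psh function and the left hand side is the
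Bedford-Taylor measure. The equation prescribes only the product of the
eigenvalues of $\om_\vp=\om+\ddc\vp$. The main theorem of \cite{GP} controls
each of them.

\begin{thma}[Guenancia-P\u{a}un]
Let $(X,D)$ be a log smooth klt pair and let $\mu\in\R$. If $\vp$ is any
bounded $\om$-psh solution of \eqref{MA}, then $\om_\vp$ is a smooth K\"ahler
metric on $X_0$ with conic singularities along $D$.
\end{thma}

Together with the existence theorems for bounded solutions, such as
\cite{Kol}, this is what produces the conic K\"ahler-Einstein metrics of
\cite{GP}. The purpose of this note is to give a simpler proof of Theorem A.
The conic H\"older estimate \cite[Theorem B]{GP} is a further result which
takes Theorem A as its input, and we do not revisit it.

\medskip

For a smooth divisor, conic K\"ahler-Einstein metrics were obtained by Brendle
\cite{Bre} when $\beta\le1/2$, and by Jeffres-Mazzeo-Rubinstein \cite{JMR} for
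all angles. Campana-Guenancia-P\u{a}un \cite{CGP} treated normal crossings
with $\beta_k\le1/2$. The proof in \cite{GP} compares the solution with a
smoothed conic metric. It requires the whole curvature tensor of that metric,
which is in general unbounded, and the complex Hessian of its Ricci potential.

The shortest proof we know of is due to Datar-Song \cite{DS}; it is the one
adopted in \cite{LS}. They bound $\om_\vp$ from below one component of $D$ at
a time. Their argument is a reduction to the case of a smooth divisor, and it
takes two substantial results as given: the existence of solutions in
Donaldson's space $\mathcal C^{2,\alpha,\beta}$ in that case, and the
Li-Rubinstein upper bound for the bisectional curvature of a conic reference
metric \cite[Appendix]{JMR}. Shen \cite{Shen} extended this curvature bound to
suitable smoothings. For a smooth divisor, Yao \cite{Yao} dispensed with global
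reference metrics. He starts from a rough bound and improves it locally, by
means of the Aubin-Yau inequality, an auxiliary smaller angle, a uniform
Sobolev inequality and Moser iteration. The papers \cite{DS} and \cite{Yao}
are the closest to ours.

In the proof below, the Laplacian estimate consists of two applications of the
maximum principle to smooth functions. The results we quote concern manifolds
without a divisor: the Chern-Lu inequality, the Aubin-Yau theorem,
regularization of $\om$-psh functions, the comparison principle and interior
elliptic regularity. Ko\l odziej's $L^\infty$ and stability theorems, which
enter both \cite{GP} and \cite{DS}, are not needed.

\medskip
\noindent\textbf{Overview of the arguments.}

\noindent
We approximate $\om_\vp$ by smooth K\"ahler metrics $\ome$, replacing
$|s_k|^2$ by $|s_k|^2+\ep^2$ in \eqref{MA}. The Chern-Lu inequality gives the
rough bound $\om\le C\ome$. As the determinant is prescribed, it then suffices
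to prove
\[
|dz_k|^2_{\ome}\le Ce^{L},\qquad\text{where}\quad
L=(1-\beta_k)\log(|s_k|^2+\ep^2).
\]
In the limit, this is a gradient bound for the multivalued function
$z_k^{\beta_k}$.

Let $v$ be a unit vector normal to the level sets of $z_k$. The Laplacian of
$\log|dz_k|^2_{\ome}$ is at least the Ricci curvature in the direction $v$,
and by the equation this is at least $\ddc L(v)-C$. When we subtract the
Laplacian of $L$, the unbounded term $\ddc L(v)$ cancels. What remains is the
trace of $\ddc L$ \emph{along the level sets of $z_k$}, which is bounded because
$z_k$ is constant there. So the Laplacian of $\log(e^{-L}|dz_k|^2_{\ome})$ is
bounded from below, and a cut-off argument concludes. The other components of
$D$ contribute terms which are bounded from below, so the crossings need no
attention.

This cancellation is the point that we have not found in the literature. The
other ideas are borrowed. The rough bound is that of \cite[Theorem 2.2]{CDS};
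the Chern-Lu inequality had been used for conic metrics in \cite{JMR}. Working
locally after the rough bound, with the weight $(|z_k|^2+\ep^2)^{\beta_k}$,
comes from \cite{Yao}, and similar bounded weights are central in \cite{GP}.
Proving only a lower bound, one component at a time, comes from \cite{DS}. The
cut-off argument is the classical one for gradient estimates, as in \cite{CY}.

\medskip
\noindent\textbf{Organization of the paper.}
\begin{itemize}
\item \S\ref{sec:est}: the rough bound and the gradient estimate, for general
K\"ahler metrics.
\item \S\ref{sec:aux}: the two explicit functions to which the gradient
estimate is applied.
\item \S\ref{sec:proof}: regularization of \eqref{MA} and proof of Theorem A.
\item \S\ref{sec:gen}: the lower bound for divisors with arbitrary
singularities.
\end{itemize}

\section{Estimates under a lower bound on the Ricci curvature}\label{sec:est}

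For a real $(1,1)$-form $\alpha=i\sum\alpha_{j\bar k}\,dz_j\wedge d\bar z_k$
and a $(1,0)$-vector $v$, we write
$\alpha(v)=\sum\alpha_{j\bar k}v_j\bar v_k$. If $(v_1,\dots,v_n)$ is an
orthonormal basis for a K\"ahler metric $\om'$, then
$\tr_{\om'}\alpha=\sum_j\alpha(v_j)$. We set $\Delta_{\om'}=\tr_{\om'}\ddc$,
and $|df|^2_{\om'}=\tr_{\om'}(i\,df\wedge d\bar f)$ for a holomorphic function
$f$. The Ricci form is $\Ric_{\om'}=-\ddc\log\det\om'$.

We use the classical Chern-Lu inequality \cite{Lu} in the following form. Let
$f:(M,\om')\to(M'',\om'')$ be a holomorphic map of K\"ahler manifolds. Assume
that the curvature of $\om''$ satisfies
$R''(\xi,\bar\xi,\zeta,\bar\zeta)\le K|\xi|^2|\zeta|^2$ with $K\ge0$, and put
$\tau=\tr_{\om'}f^*\om''$. At a point where $\tau>0$, let $(v_j)$ be an
$\om'$-orthonormal basis which diagonalizes $f^*\om''$, with eigenvalues
$a_j\ge0$. Then
\begin{equation}\label{CL}
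\Delta_{\om'}\log\tau\ \ge\ \sum_j\frac{a_j}{\tau}\Ric_{\om'}(v_j)-K\tau .
\end{equation}
Indeed, differentiating $\tau$ in normal coordinates on both manifolds gives
\[
\Delta_{\om'}\tau=|\nabla df|^2+\sum_ja_j\Ric_{\om'}(v_j)
-\sum_{j,l}R''(f_*v_j,\overline{f_*v_j},f_*v_l,\overline{f_*v_l}),
\]
and $|\partial\tau|^2\le\tau|\nabla df|^2$ by the Cauchy-Schwarz inequality.

We apply \eqref{CL} first to the identity map, which gives a well-known bound,
and then to a holomorphic function.

\begin{lemm}\label{rough}
Let $\om'=\om+\ddc w$ be a K\"ahler metric on $X$ with
$\Ric_{\om'}\ge-A\om'-A\om$, where $A>0$. Then $\om\le C\om'$, where $C$
depends only on $(X,\om)$, $A$ and an upper bound for $\osc_Xw$.
\end{lemm}

\begin{proof}
Take for $f$ the identity $(X,\om')\to(X,\om)$, so that $\tau=\tr_{\om'}\om$.
Since $\Ric_{\om'}(v_j)\ge-A-A\tau$, inequality \eqref{CL} gives
$\Delta_{\om'}\log\tau\ge-A-(A+K)\tau$. Put $A'=A+K+1$. As
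$\Delta_{\om'}w=n-\tau$, we get
\[
\Delta_{\om'}(\log\tau-A'w)\ge\tau-A-nA'.
\]
Hence $\tau\le A+nA'$ at a maximum point of $\log\tau-A'w$, and so
$\tau\le(A+nA')e^{A'\osc w}$ on $X$.
\end{proof}

From now on $B$ is the unit ball of $\CC^n$ and $\om_0=\ddc|z|^2$.

\begin{prop}\label{key}
On a neighborhood of $\overline B$, let $\om'$ be a K\"ahler metric, $f$ a
holomorphic function, and $L,\Psi$ smooth real functions. Suppose that for
some $A>0$ we have on $B$:
\begin{enumerate}
\item[$(i)$] $\om_0\le A\om'$;
\item[$(ii)$] $\Ric_{\om'}\ge\ddc L-A\om'$;
\item[$(iii)$] $\ddc L(v)\le A\om'(v)$ for every $(1,0)$-vector $v$ with
$df(v)=0$;
\item[$(iv)$] $\ddc\Psi\ge e^{-L}\,i\,df\wedge d\bar f$ and $0\le\Psi\le A$.
\end{enumerate}
Then
\[
e^{-L}|df|^2_{\om'}\le\frac{3nAe^{A}}{(1-|z|^2)^2}\qquad\text{on }B.
\]
\end{prop}

\begin{proof}
Put $u=e^{-L}|df|^2_{\om'}$.

\medskip
\noindent\textbf{Step 1: The cancellation.}

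\noindent
At a point where $df\ne0$, choose an $\om'$-orthonormal basis such that
$v_2,\dots,v_n$ span $\ker df$. Apply \eqref{CL} to $f$, viewed as a map to the
flat line $\CC$. Here $K=0$, $a_1=\tau=|df|^2_{\om'}$ and $a_2=\dots=a_n=0$, so
\[
\Delta_{\om'}\log|df|^2_{\om'}\ \ge\ \Ric_{\om'}(v_1)\ \ge\ \ddc L(v_1)-A
\]
by $(ii)$. Subtracting $\Delta_{\om'}L=\sum_{j\ge1}\ddc L(v_j)$ and using
$(iii)$, we find
\begin{equation}\label{cancel}
\Delta_{\om'}\log u\ \ge\ -A-\sum_{j\ge2}\ddc L(v_j)\ \ge\ -nA .
\end{equation}

\medskip
\noindent\textbf{Step 2: The maximum principle.}

\noindent
Let $\eta=1-|z|^2$. Since
$i\,\partial\eta\wedge\bar\partial\eta\le|z|^2\om_0$, we have
\[
\ddc\log\eta=-\frac{\om_0}{\eta}
-\frac{i\,\partial\eta\wedge\bar\partial\eta}{\eta^2}\ge-\frac{\om_0}{\eta^2},
\]
so $\Delta_{\om'}\log\eta\ge-nA/\eta^2$ by $(i)$. Moreover
$\Delta_{\om'}\Psi\ge u$ by $(iv)$.

The function $G=\eta^2ue^{\Psi}$ is continuous on $\overline B$ and vanishes on
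$\partial B$. Unless it is identically zero, it attains its maximum at a point
$x\in B$ where $df\ne0$. At $x$, \eqref{cancel} yields
\[
0\ \ge\ \Delta_{\om'}\log G\ \ge\ -\frac{2nA}{\eta^2}-nA+u .
\]
Thus $\eta^2u\le3nA$ at $x$. Therefore $\eta^2u\le G\le G(x)\le3nAe^A$ on $B$.
\end{proof}

\section{Two auxiliary functions}\label{sec:aux}

Let $f$ be holomorphic and $h$ smooth and real on a neighborhood of
$\overline B$, and let $M=\exp(\sup_B|h|)$. For $\beta\in(0,1)$ and
$\ep\in(0,1]$, set
\[
L=(1-\beta)\log\big(|f|^2e^{-h}+\ep^2\big),\qquad
\Psi=M\beta^{-2}\big(|f|^2+\ep^2\big)^{\beta}.
\]

\begin{lemm}\label{aux}
There is a constant $C$, depending only on $h$, such that on $B$:
\begin{enumerate}
\item[$(a)$] $\ddc L\ge-C\om_0$;
\item[$(b)$] $\ddc L(v)\le C\om_0(v)$ whenever $df(v)=0$;
\item[$(c)$] $\ddc\Psi\ge e^{-L}\,i\,df\wedge d\bar f$ and
$0\le\Psi\le M\beta^{-2}(1+\sup_B|f|^2)$.
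\end{enumerate}
\end{lemm}

\begin{proof}
Put $t=|f|^2e^{-h}$ and $\sigma=df-f\,\partial h$. Then
$\partial t=e^{-h}\bar f\sigma$ and
$\ddc t=e^{-h}\,i\,\sigma\wedge\bar\sigma-t\,\ddc h$, whence
\[
\ddc\log(t+\ep^2)=\frac{\ep^2e^{-h}}{(t+\ep^2)^2}\,i\,\sigma\wedge\bar\sigma
-\frac{t}{t+\ep^2}\,\ddc h .
\]
The first term is nonnegative and the second lies between $-C\om_0$ and
$C\om_0$. This proves $(a)$. If $df(v)=0$, then $\sigma(v)=-f\,\partial h(v)$,
and the value of the first term on $v$ is
\[
\frac{\ep^2t}{(t+\ep^2)^2}\,|\partial h(v)|^2\le\frac14|\partial h(v)|^2 .
\]
This proves $(b)$. Finally,
\[
\ddc(|f|^2+\ep^2)^\beta
=\frac{\beta(\beta|f|^2+\ep^2)}{(|f|^2+\ep^2)^{2-\beta}}\,i\,df\wedge d\bar f
\ \ge\ \frac{\beta^2\,i\,df\wedge d\bar f}{(|f|^2+\ep^2)^{1-\beta}},
\]
and $(|f|^2+\ep^2)^{1-\beta}\le Me^{L}$. This gives the first part of $(c)$,
and the second is clear.
\end{proof}

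\section{Proof of Theorem A}\label{sec:proof}

Let $\vp$ be a bounded $\om$-psh solution of \eqref{MA}. The parameter $\ep$
runs through the sequence $1,\frac12,\frac13,\dots$, and $C$ denotes various
constants independent of $\ep$. We rely on four standard results.

\begin{enumerate}
\item[(R1)] \emph{Regularization} \cite{Dem}, \cite[Theorem 1]{BK}. Every
$\om$-psh function on $X$ is the limit of a decreasing sequence of smooth
$\om$-psh functions.
\item[(R2)] \emph{The Aubin-Yau theorem} \cite{Aub,Yau}. If $\lambda>0$ and
$F\in\mathcal C^\infty(X,\R)$, there is a smooth $w$ with $\om+\ddc w>0$ and
$(\om+\ddc w)^n=e^{\lambda w-F}dV$.
\item[(R3)] \emph{The comparison principle} \cite[\S1]{GZ07}. If $w,w'$ are
bounded and $\om$-psh, then $\int_X(\om+\ddc w)^n=\int_X\om^n$ and
\[
\int_{\{w'<w\}}(\om+\ddc w)^n\le\int_{\{w'<w\}}(\om+\ddc w')^n .
\]
\item[(R4)] \emph{The interior Evans-Krylov estimate}, in the form given by
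\cite[Theorem 1.1]{Wang}. Let $w$ be smooth and strictly psh near
$\overline B$. Suppose that $|w|$, $\Delta_{\om_0}w$ and the $\mathcal C^1$
norm of $\log\det(w_{j\bar k})$ are at most $A$ on $B$. Then
$\|w\|_{\mathcal C^{2,\alpha}(\frac12B)}\le A'$, where $\alpha\in(0,1)$ and
$A'$ depend only on $n$ and $A$.
\end{enumerate}

\subsection{The $L^\infty$ estimate}\label{sec:C0}

As in \cite[\S5.1]{GP}, we regularize $\vp$ on the right hand side of the
equation. We also give the unknown a positive exponent, a standard device (see
e.g.\ \cite{GZ17}) which makes the approximation monotone whatever the sign of
$\mu$.

Let $\lambda=|\mu|+1$. By (R1), choose smooth $\om$-psh functions $\pse$ which
decrease to $\vp$ as $\ep\downarrow0$. Put
\[
L_{k,\ep}=(1-\beta_k)\log(|s_k|^2+\ep^2),\qquad
F_\ep=(\lambda-\mu)\pse+\sum_kL_{k,\ep}.
\]
The smooth functions $F_\ep$ decrease to
$F_0=(\lambda-\mu)\vp+\sum(1-\beta_k)\log|s_k|^2$. By (R2) there are K\"ahler
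metrics $\ome=\om+\ddc\vpe$ such that
\begin{equation}\label{MAe}
(\om+\ddc\vpe)^n=e^{\lambda\vpe-F_\ep}\,dV .
\end{equation}
Equation \eqref{MA} says that $\vp_0:=\vp$ solves \eqref{MAe} for $\ep=0$. In
particular $e^{-F_0}$ is integrable.

\begin{lemm}\label{C0}
The functions $\vpe$ decrease to $\vp$ as $\ep\downarrow0$. In particular they
are uniformly bounded.
\end{lemm}

\begin{proof}
Let $0\le\delta<\ep$ be two values of the parameter. Almost everywhere on
$U=\{\vpe<\vp_\delta\}$ we have
$e^{\lambda\vp_\delta-F_\delta}>e^{\lambda\vpe-F_\ep}$, whereas (R3) gives
$\int_Ue^{\lambda\vp_\delta-F_\delta}dV\le\int_Ue^{\lambda\vpe-F_\ep}dV$. So
$U$ has measure zero. An inequality between $\om$-psh functions which holds
almost everywhere holds everywhere, hence $\vp_\delta\le\vpe$.

It follows that $\vpe$ decreases to a bounded $\om$-psh function
$\tilde\vp\ge\vp$. By dominated convergence,
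\[
\int_Xe^{\lambda\tilde\vp-F_0}dV=\lim_{\ep\to0}\int_X\ome^n=\int_X\om^n
=\int_Xe^{\lambda\vp-F_0}dV .
\]
Thus $\tilde\vp=\vp$ almost everywhere, and so everywhere.
\end{proof}

\subsection{The Laplacian estimate}\label{sec:C2}

Apply $-\ddc\log$ to \eqref{MAe}. Since $\ddc\vpe=\ome-\om$,
$\ddc\pse\ge-\om$ and $\lambda-\mu>0$, we obtain
\begin{equation}\label{ric}
\Ric_{\ome}\ \ge\ -\lambda\ome-C\om+\sum_k\ddc L_{k,\ep}.
\end{equation}
In a local trivialization, $s_k$ is a holomorphic function $f_k$ and
$|s_k|^2=|f_k|^2e^{-h_k}$. So Lemma \ref{aux}$(a)$, applied on finitely many
coordinate balls covering $X$, shows that $\ddc L_{k,\ep}\ge-C\om$ for all $k$.
By \eqref{ric} and Lemmas \ref{rough} and \ref{C0},
\begin{equation}\label{lower}
\om\le C\ome\qquad\text{on }X.
\end{equation}
We return to \eqref{ric} and keep a single term of the sum. The others are at
least $-C\om$, so \eqref{lower} gives
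\begin{equation}\label{rick}
\Ric_{\ome}\ \ge\ \ddc L_{k,\ep}-C\ome\qquad\text{for each }k.
\end{equation}

Consider a chart containing $\overline B$ on which the bundles are trivialized.
We apply Proposition \ref{key} with $\om'=\ome$, $f=f_k$, $L=L_{k,\ep}$, and
$\Psi$ as in \S\ref{sec:aux}. Condition $(i)$ follows from \eqref{lower} and
$(ii)$ is \eqref{rick}. Condition $(iii)$ follows from Lemma \ref{aux}$(b)$ and
\eqref{lower}, and $(iv)$ is Lemma \ref{aux}$(c)$. The constant $A$ does not
depend on $\ep$. Hence
\begin{equation}\label{grad}
|df_k|^2_{\ome}\le C\,(|f_k|^2+\ep^2)^{1-\beta_k}\qquad\text{on }\tfrac12B .
\end{equation}

We now use the normal crossing hypothesis for the first time. Center the chart
at an arbitrary point of $X$, with coordinates as in the introduction ($d=0$ is
allowed). After rescaling the coordinates and choosing the trivializations
suitably, $f_k=z_k$ for $k\le d$, and $s_k$ does not vanish on $\overline B$
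for $k>d$. Let
\[
\theta_\ep=\sum_{k\le d}
\frac{i\,dz_k\wedge d\bar z_k}{(|z_k|^2+\ep^2)^{1-\beta_k}}
+\sum_{k>d}i\,dz_k\wedge d\bar z_k .
\]
By \eqref{lower} and \eqref{grad}, $\tr_{\ome}\theta_\ep\le C$ on $\frac12B$.
By \eqref{MAe} and the uniform bounds on $\vpe$ and $\pse$, we also have
$\ome^n\le C\theta_\ep^n$. The eigenvalues of $\theta_\ep$ with respect to
$\ome$ are therefore bounded from above, and their product is bounded away from
zero. So each of them is bounded away from zero, that is,
\begin{equation}\label{lap}
C^{-1}\theta_\ep\le\ome\le C\theta_\ep\qquad\text{on }\tfrac12B .
\end{equation}

\subsection{Conclusion}

It remains to prove smoothness on $X_0$ and to pass to the limit. By Lemma
\ref{C0} and \eqref{lap}, the functions $\vpe$ and $\Delta_\om\vpe$ are
uniformly bounded on compact subsets of $X_0$. The interior gradient estimate
for the Laplacian then shows that $(\vpe)$ is bounded in
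$\mathcal C^1_{\rm loc}(X_0)$.

We may assume that $(\pse)$ is bounded in $\mathcal C^1_{\rm loc}(X_0)$ as
well. Indeed, the $\vpe$ are themselves smooth $\om$-psh functions decreasing
to $\vp$, so we can take them as the functions $\pse$ and run
\S\S\ref{sec:C0}--\ref{sec:C2} a second time. (The same substitution is made
in \cite[\S2]{CDS}.)

Now $\lambda\vpe-F_\ep$ is bounded in $\mathcal C^1_{\rm loc}(X_0)$, and (R4)
applies to local potentials of $\ome$ on small balls in $X_0$. Hence $\vp$ is
locally of class $\mathcal C^{2,\alpha}$ on $X_0$, and $\vpe\to\vp$ in
$\mathcal C^2_{\rm loc}(X_0)$. Letting $\ep\to0$ in \eqref{lap} gives
\begin{equation}\label{final}
C^{-1}\om_{\rm cone}\le\om_\vp\le C\om_{\rm cone}
\qquad\text{on }\tfrac12B\cap X_0 .
\end{equation}
In particular, on $X_0$ the function $\vp$ is a $\mathcal C^{2,\alpha}$
solution of an elliptic equation with smooth data, namely \eqref{MA}. It is
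therefore smooth by Schauder theory \cite[Lemma 17.16]{GT}. This proves
Theorem A. \qed

\begin{rema}
The estimate is uniform in the angles, as in \cite[\S5]{GP}. Since $X$ is
compact, $\sup\vpe$ and $\sup\pse$ decrease to $\sup\vp$. So for small $\ep$
both functions take their values in $[\inf\vp,\sup\vp+1]$. The bounds above can
all be taken independent of the $\beta_k$, except for the factor $\beta^{-2}$
in Lemma \ref{aux}$(c)$. Thus, once $X$, $\om$, $dV$, the sections with their
hermitian metrics and the chart are fixed, the constant in \eqref{final}
depends only on upper bounds for $|\mu|$, $\sup|\vp|$ and $\max_k\beta_k^{-1}$.
\end{rema}

\section{A generalization}\label{sec:gen}

The lower bound in Theorem A does not depend on the geometry of the divisor.

\begin{theo}
Let $s_1,\dots,s_N$ be nonzero holomorphic sections of smooth hermitian line
bundles on $X$, with no assumption on their zero sets. Let $\beta_k\in(0,1)$
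and $\mu\in\R$, and let $\vp$ be a bounded $\om$-psh solution of \eqref{MA}.
Near any point of $X$, let $f_k$ be the expression of $s_k$ in a
trivialization. Then on a neighborhood of that point we have, for some $c>0$
and in the sense of currents,
\[
\om_\vp\ \ge\ c\,\Big(\om+\sum_k
\frac{i\,df_k\wedge d\bar f_k}{|f_k|^{2(1-\beta_k)}}\Big).
\]
\end{theo}

\begin{proof}
Lemma \ref{C0} and the estimates \eqref{lower} and \eqref{grad} were proved
without any hypothesis on the zero sets. Since
$i\,df_k\wedge d\bar f_k\le|df_k|^2_{\ome}\,\ome$, they provide $c>0$ such that
\[
\ome\ \ge\ c\,\Big(\om+\sum_k
\frac{i\,df_k\wedge d\bar f_k}{(|f_k|^2+\ep^2)^{1-\beta_k}}\Big)
\qquad\text{on }\tfrac12B
\]
for all $\ep$. Pair both sides with a positive test form and let $\ep\to0$. The
left hand side converges by Lemma \ref{C0}, and the right hand side by monotone
convergence.
\end{proof}

\begin{thebibliography}{CGP13}

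\bibitem[Aub78]{Aub} T.~Aubin, \emph{\'Equations du type Monge-Amp\`ere sur les
vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. \textbf{102} (1978),
63--95.

\bibitem[BK07]{BK} Z.~B\l ocki and S.~Ko\l odziej, \emph{On regularization of
plurisubharmonic functions on manifolds}, Proc. Amer. Math. Soc. \textbf{135}
(2007), 2089--2093.

\bibitem[Bre13]{Bre} S.~Brendle, \emph{Ricci flat K\"ahler metrics with edge
singularities}, Int. Math. Res. Not. (2013), 5727--5766.

\bibitem[CDS15]{CDS} X.~Chen, S.~Donaldson and S.~Sun, \emph{K\"ahler-Einstein
metrics on Fano manifolds, I: approximation of metrics with cone
singularities}, J. Amer. Math. Soc. \textbf{28} (2015), 183--197;
arXiv:1211.4566.

\bibitem[CGP13]{CGP} F.~Campana, H.~Guenancia and M.~P\u{a}un, \emph{Metrics
with cone singularities along normal crossing divisors and holomorphic tensor
fields}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 879--916.

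\bibitem[CY75]{CY} S.-Y.~Cheng and S.-T.~Yau, \emph{Differential equations on
Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math.
\textbf{28} (1975), 333--354.

\bibitem[Dem92]{Dem} J.-P.~Demailly, \emph{Regularization of closed positive
currents and intersection theory}, J. Algebraic Geom. \textbf{1} (1992),
361--409.

\bibitem[DS15]{DS} V.~Datar and J.~Song, \emph{A remark on K\"ahler metrics
with conical singularities along a simple normal crossing divisor}, Bull. Lond.
Math. Soc. \textbf{47} (2015), 1010--1013; arXiv:1309.5013.

\bibitem[GP16]{GP} H.~Guenancia and M.~P\u{a}un, \emph{Conic singularities
metrics with prescribed Ricci curvature: general cone angles along normal
crossing divisors}, J. Differential Geom. \textbf{103} (2016), 15--57;
arXiv:1307.6375.

\bibitem[GT83]{GT} D.~Gilbarg and N.~Trudinger, \emph{Elliptic partial
differential equations of second order}, 2nd ed., Springer, 1983.

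\bibitem[GZ07]{GZ07} V.~Guedj and A.~Zeriahi, \emph{The weighted Monge-Amp\`ere
energy of quasiplurisubharmonic functions}, J. Funct. Anal. \textbf{250}
(2007), 442--482.

\bibitem[GZ17]{GZ17} V.~Guedj and A.~Zeriahi, \emph{Degenerate complex
Monge-Amp\`ere equations}, EMS Tracts in Mathematics \textbf{26}, 2017.

\bibitem[JMR16]{JMR} T.~Jeffres, R.~Mazzeo and Y.~A.~Rubinstein,
\emph{K\"ahler-Einstein metrics with edge singularities}, with an appendix by
C.~Li and Y.~A.~Rubinstein, Ann. of Math. \textbf{183} (2016), 95--176.

\bibitem[Ko\l 98]{Kol} S.~Ko\l odziej, \emph{The complex Monge-Amp\`ere
equation}, Acta Math. \textbf{180} (1998), 69--117.

\bibitem[LS16]{LS} A.~Lin and L.~Shen, \emph{Conic K\"ahler-Einstein metrics
along simple normal crossing divisors on Fano manifolds}, arXiv:1603.06329.

\bibitem[Lu68]{Lu} Y.-C.~Lu, \emph{Holomorphic mappings of complex manifolds},
J. Differential Geom. \textbf{2} (1968), 299--312.

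\bibitem[She15]{Shen} L.~Shen, \emph{Smoothing conic K\"ahler metrics with
uniformly upper bisectional curvature bound}, arXiv:1511.00183.

\bibitem[Wan12]{Wang} Y.~Wang, \emph{On the $C^{2,\alpha}$ regularity of the
complex Monge-Amp\`ere equations}, Math. Res. Lett. \textbf{19} (2012),
939--946; arXiv:1111.0902.

\bibitem[Yao15]{Yao} C.~Yao, \emph{Existence of weak conical K\"ahler-Einstein
metrics along smooth hypersurfaces}, Math. Ann. \textbf{362} (2015),
1287--1304; arXiv:1308.4307.

\bibitem[Yau78]{Yau} S.-T.~Yau, \emph{On the Ricci curvature of a compact
K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl.
Math. \textbf{31} (1978), 339--411.

\end{thebibliography}

\end{document}
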